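\documentclass[aps,amsmath,amssymb,preprint,pra]{revtex4}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}

\title{Three-body collisions and the shear viscosity of the dilute
Fermi gas near unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first density correction to the shear viscosity of a resonant
Fermi gas, including three-body collisions. The complete term of first order
in the fugacity $z$ is expressed through the two- and three-body scattering
operators. For a gas with $2N$ components, and the standard lowest-order trial
function, we evaluate it in closed form through next-to-leading order in $1/N$.
The coefficient of $z(\lambda/a)$, which fixes the position of the viscosity
minimum, is $c_1=-0.1006-1.116/N$. Here $\lambda$ is the thermal wave length
and $a$ the scattering length. Quasi-particle kinetic theory gives a $1/N$ term
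that has the opposite sign and is seventeen times smaller. For the two-component
gas, two terms of a resummed series give the estimate $c_1\approx-0.37$. This
places the minimum about ten times further on the Bose-Einstein condensation
(BEC) side of the resonance than previously predicted.
\end{abstract}

\maketitle

\section{Introduction}

A Fermi gas near a Feshbach resonance is strongly interacting, but at high
temperature its fugacity $z$ is a small parameter. The shear viscosity $\eta$
is well understood at order $z^0$. It follows from the Boltzmann
equation~\cite{Bruun}, which has been derived from the Kubo formula and solved
to convergence~\cite{FN21}. The result is even in the scattering length $a$ and
is smallest at unitarity. Experiments see two effects beyond this order. The
minimum lies on the BEC side~\cite{Elliott}, and the viscosity at unitarity
depends on the density~\cite{Li}. In the fugacity expansion these effects are
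described by the coefficients $c_1$ and $d$ in
\begin{equation}
\label{exp}
\eta=\eta_0\left[1+c_0\left(\frac{\lambda}{a}\right)^2+d\,z
 +c_1\,z\,\frac{\lambda}{a}+\dots\right].
\end{equation}

Bluhm and Sch\"afer~\cite{BS} obtained $c_0=1/(4\pi)$ and $c_1\simeq-0.03325$
from a Boltzmann equation with an in-medium cross section and shifted
quasi-particle energies. They pointed out that three-body collisions enter at
the same order, and left their contribution open. Fujii and Nishida later
showed, for the bulk viscosity, that the quasi-particle approximation fails at
order $z$, because the width of an atom is of the same order as its energy
shift~\cite{FN20}.

To our knowledge these gaps have not been closed. The virial expansion of the
viscosity spectral function is known through the two-body term~\cite{virial}.
Transport in the large-$N$ expansion has been studied at leading
order~\cite{largeN}. Self-consistent $T$-matrix calculations~\cite{EHZ,KIO}
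contain some three-body processes implicitly, and Ref.~\cite{KIO} finds a
shifted minimum, but they are numerical and do not give $d$ or $c_1$. A recent
two-channel calculation applies to narrow resonances~\cite{Liao}.

Here we derive a formula for the whole ${\cal O}(z)$ term, in which widths,
energy shifts and three-body collisions are all contained in few-body traces.
It holds for any number $2N$ of components, including the physical case $N=1$.
We then obtain $d$ and $c_1$ in closed form through order $1/N$. Every effect
considered in Ref.~\cite{BS} is of order $N^0$ or $1/N$, so this completes that
calculation at its own order. We assume the usual separation of time scales in
a dilute gas, and we use the same trial function as Ref.~\cite{BS}. The numbers
we quote for $N=1$ come from a truncated series and are estimates.

Section~\ref{sec:2} relates the viscosity to few-body traces, which are
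evaluated in Sect.~\ref{sec:3}. The results are collected in
Sect.~\ref{sec:res} and applied to $N=1$ in Sect.~\ref{sec:N1}.
Section~\ref{sec:4} discusses what remains open. Three appendices contain the
algebra and the integrals.

\section{Cluster expansion \label{sec:2}}

We set $\hbar=m=T=1$, so that $\lambda=\sqrt{2\pi}$, and write
$\int_p=\int d^3p/(2\pi)^3$. The Hamiltonian is that of the $Sp(2N)$
model~\cite{Sp},
\begin{equation}
H=H_0+\frac{C_0}{N}\int d^3r\,\Phi^\dagger\Phi\,,\qquad
\Phi=\sum_{f=1}^N\psi_{f\downarrow}\psi_{f\uparrow}\,,
\end{equation}
with $C_0=4\pi a$ in dimensional regularization. The shear stress is the
one-body operator $\Pi=\sum\phi(\vec p)\,n_{\vec p}$, where $\phi=p_ip_j$ with
fixed $i\neq j$. For any function $\chi$ with the same angular dependence, let
$B=\sum\chi(\vec p)\,n_{\vec p}$ and
\begin{equation}
\label{C}
\langle\chi|C(t)|\chi\rangle=\frac{1}{\Xi}\sum_n z^n\,
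{\rm Tr}_n\!\left[e^{-\tau_1H}B\,e^{-\tau_2H}B\right],
\qquad \tau_{1,2}=\tfrac12\mp it\,.
\end{equation}
Here $\Xi$ is the grand partition function, traces are taken per unit volume,
and $\langle\chi_1|\chi_2\rangle=2N\int_pe^{-p^2/2}\chi_1\chi_2$. Operator
ordering is irrelevant at zero frequency, so the Kubo formula reads
$\eta=\int_0^\infty dt\,\langle\phi|C(t)|\phi\rangle$.

The terms in the fugacity expansion of $C(t)$ grow with time. We resum them by
the method used for triple collisions in classical gases~\cite{classical}. Its
one assumption is that, for $t\gg1$, the one-particle distribution is the only
slow variable that matters at relative order $z$. This means
\begin{equation}
\label{slow}
C(t)=z\,Z\,e^{-\Gamma t}Z^T,\qquad Z=1+zZ_1\,,\qquad \Gamma=zL+z^2\Gamma_3\,,
\end{equation}
where $L$ is the linearized Boltzmann operator. For $a>0$ we require
$(\lambda/a)^2\ll z/N$. The binding energy is then small compared to the
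collision rate, dimers are not a separate species, and we expand in $1/a$
before taking $t$ large. The minimum, at $\lambda/a={\cal O}(z)$, lies in this
window as $z\to0$.

Expanding Eq.~(\ref{slow}) in $z$ gives
\begin{equation}
\label{secular}
C(t)=z+z^2(X-Lt)+z^3\left(\tfrac12L^2t^2-Wt+{\rm const}\right)+\dots\,,
\end{equation}
with $X=Z_1+Z_1^T$ and $W=\Gamma_3+Z_1L+LZ_1^T$. Times $t\lesssim1$ contribute
to $\eta-z\langle\phi|Z\Gamma^{-1}Z^T|\phi\rangle$ only at ${\cal O}(z^2)$. Let
$\chi$ solve the Boltzmann equation $L\chi=\phi$. The term of order $z$ in
$\eta$ is then
$2\langle\phi|Z_1|\chi\rangle-\langle\chi|\Gamma_3|\chi\rangle$, and
eliminating $\Gamma_3$ gives
\begin{equation}
\label{master}
\eta=\langle\phi|\chi\rangle
+z\Big(2\langle\phi|X|\chi\rangle-\langle\chi|W|\chi\rangle\Big)+o(z)\,.
\end{equation}
Only $X$ and $W$ appear, and they are defined by the two- and three-body traces
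in Eq.~(\ref{C}). No definition of a quasi-particle is needed.

To compute the traces, let $V$ be the operator that annihilates a pair at a
point, so that $H=H_0+(C_0/N)V^\dagger V$. The resolvent $G=(E-H)^{-1}$ is
\begin{equation}
G=G_0-G_0V^\dagger M^{-1}VG_0\,,\qquad M=VG_0V^\dagger-N/C_0\,.
\end{equation}
For three particles $M$ is the Skorniakov--Ter-Martirosian
operator~\cite{STM}. We define $M_B=VBG_0V^\dagger$ and
$M_{BB}=VB^2G_0V^\dagger$. Subscripts $1,2$ refer to two energies
$E_{1,2}=E\pm\omega/2$, a prime denotes $\partial_E$, and $\Delta f=f_1-f_2$.
Using $[B,G_0]=0$, $G_0^2=-G_0'$ and $G_0(E_1)G_0(E_2)=-\Delta G_0/\omega$, we
find that the interaction changes $\Tr[BG_1BG_2]$ by
\begin{equation}
\label{R}
\frac{F}{\omega^2}-\frac{\Delta\Tr[M^{-1}M_{BB}']}{\omega}\,,\qquad
F=\Tr\!\left[\Delta(M^{-1})\,\Delta M_{BB}
+M_1^{-1}\Delta M_B\,M_2^{-1}\Delta M_B\right].
\end{equation}

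The trace in Eq.~(\ref{C}) is the double inverse Laplace transform of this
expression. Let $\rho[f]=\rho_f=-[f(E+i0)-f(E-i0)]/(2\pi i)$ denote a spectral
density. For $\omega\neq0$ only $F$ has a discontinuity in both energies, and
the Fourier transform of $-\ddot C$ is $2\pi\int dE\,e^{-E}\rho_1\rho_2[F]$. A
term $-W|t|$ in $C$ contributes $2W$ to this transform as $\omega\to0$.
Therefore
\begin{equation}
\label{W}
\langle\chi|W|\chi\rangle=\lim_{\omega\to0}\pi\int dE\,e^{-E}\,
\rho_1\rho_2[F]\,,
\end{equation}
with $F$ evaluated for three particles. The term in which one particle is a
free spectator is omitted, since it cancels against $1/\Xi$. The same formula
for two particles gives $L$, and the constant term of the two-body trace gives
$X$. Equations~(\ref{master})--(\ref{W}) determine the ${\cal O}(z)$ correction
for every $N$, with no approximation to $\chi$ or to the three-body amplitude.

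\section{Shear viscosity at first order in the fugacity \label{sec:3}}

\subsection{Exchange expansion}

From here on we use the trial function
$\chi=\phi\,\langle\phi|\phi\rangle/\langle\phi|L|\phi\rangle$, and $L,X,W$
denote matrix elements in the state $\phi$. With
$\langle\phi|\phi\rangle=2N/\lambda^3$, Eq.~(\ref{master}) becomes
\begin{equation}
\label{one}
\eta=\frac{\langle\phi|\phi\rangle^2}{L}
\left[1+z\left(\frac{2X}{\langle\phi|\phi\rangle}-\frac{W}{L}\right)\right].
\end{equation}

Consider three atoms with momenta $\vec p$, $\vec k$ and $-\vec p-\vec k$. If
$\vec p$ is the spectator, the pair has internal energy $x$ and relative
momentum $\vec Q$. If $\vec k$ is the spectator, these are $y$ and
$\vec{\bar Q}$:
\begin{equation}
x=E-\tfrac34p^2,\quad \vec Q=\vec k+\tfrac12\vec p\,,\qquad
y=E-\tfrac34k^2,\quad \vec{\bar Q}=\vec p+\tfrac12\vec k\,.
\end{equation}
The operator $M=Nb-K$ acts on the spectator momentum. Its diagonal part $b$ and
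exchange kernel $K$ are
\begin{equation}
b=\frac1D=\frac{\sqrt{-x}-1/a}{4\pi}\,,\qquad
K(\vec p,\vec k)=\frac1\epsilon\,,\qquad \epsilon=x-Q^2=y-\bar Q^2 .
\end{equation}
The two-body $T$-matrix is $-D/N$, and each exchange costs a factor $1/N$. We
also need
\begin{equation}
u=2Q_iQ_j\,,\qquad \nu(x)=\int_Q\frac{u^2}{x-Q^2}\,,\qquad
\rho_\nu=\frac{\theta(x)\,x^{5/2}}{15\pi^2}\,.
\end{equation}
A bar will denote the interchange $\vec p\leftrightarrow\vec k$.

In Appendix~\ref{A} we show that the integrands of $F$ with zero, one and two
exchanges are
\begin{align}
F^{(0)}&=\Delta\nu\,\Delta D\,,\label{F0}\\
F^{(1)}&=\Delta\nu\,\Delta(D^2K)-u^2\Delta D\,\Delta K
\qquad(\vec k=\vec p\,)\,,\label{F1}\\
F^{(2)}&=\Delta\nu\,\Delta(D^2\bar DK^2)-u^2\Delta D\,\Delta(\bar DK^2)
+u\bar u\,K_1K_2\,\Delta D\,\Delta\bar D\,.\label{F2}
\end{align}
Let $f^{(n)}=\lim_{\omega\to0}\rho_1\rho_2[F^{(n)}]$. The spectator has $2N$
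internal states and the center of mass gives a factor $3^{3/2}/\lambda^3$, so
\begin{equation}
\label{wn}
W=\frac{6\sqrt3\,\pi}{\lambda^3}\int dE\,e^{-E}
\left[\int_pf^{(1)}+\frac1N\int_{p,k}f^{(2)}+\dots\right]
\equiv L\left(w_1+\frac{w_2}{N}+\dots\right).
\end{equation}
To first order in $1/a$ we have $D=4\pi/\sqrt{-x}-4\pi/(ax)$. Hence
\begin{equation}
\label{D}
\rho_D=-\frac{4\theta(x)}{\sqrt x}-\frac{4\pi}{a}\delta(x)\,,\qquad
\re D^2=-\frac{16\pi^2}{x}\,,\qquad \rho[D^2]=\frac{32\pi}{a\,x^{3/2}}\,,
\end{equation}
where the last two relations hold for $x>0$.

\subsection{Two-body terms and Pauli blocking}

For $x>0$ the exact pair spectral density is $\rho_D=-4\sqrt x/(x+a^{-2})$.
Equation~(\ref{F0}) gives
\begin{equation}
L=-2\pi\frac{2^{3/2}}{\lambda^3}\int dx\,e^{-x}\rho_D\rho_\nu
=\frac{32\sqrt2}{15\pi\lambda^3}\left(1-\frac{1}{2a^2}+\dots\right).
\end{equation}
This reproduces the known values $\eta_0=15\pi N^2/(8\sqrt2\lambda^3)$ and
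$c_0=1/(4\pi)$.

Both terms in Eq.~(\ref{R}) contribute to $X$. For a pair with total momentum
$\vec P$ we have $\Pi=P_iP_j/2+u$, and the thermal average of $(P_iP_j/2)^2$
is one. The second term therefore gives $\int dx\,e^{-x}\rho[D(b'+\nu')]$. In
the time domain the first term is
\begin{equation}
\int dx\,d\tilde x\,\rho_D(x)\rho_\nu(\tilde x)\,
\frac{|e^{-\tau_1x}-e^{-\tau_1\tilde x}|^2}{(x-\tilde x)^2}\,.
\end{equation}
At large $t$ the cross terms in the numerator give the part linear in $t$. The
other two give the constant $-\int dx\,e^{-x}(\rho_D\re\nu'+\rho_\nu\re D')$.
Adding the exchange term of the free gas, we obtain
\begin{equation}
X=-\frac{\langle\phi|\phi\rangle}{2^{5/2}}+\frac{2^{3/2}}{\lambda^3}
\int dx\,e^{-x}\Big\{\rho[Db']+\rho_\nu'\,\re D-\rho_\nu\,\re D'\Big\}\,.
\end{equation}
The first term in braces is the Beth-Uhlenbeck density of states and integrates
to $1/2+1/(\sqrt\pi a)$. The other two sum to $-14\sqrt x/(15\pi a)$ and
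integrate to $-7/(15\sqrt\pi a)$. Thus
\begin{equation}
\label{X}
\frac{2X}{\langle\phi|\phi\rangle}=-\frac{1}{2\sqrt2}
+\frac1N\left(\sqrt2+\frac{16}{15\pi}\frac{\lambda}{a}\right).
\end{equation}
At unitarity the weight $z\langle\phi|\phi\rangle+z^2X$ of the transport peak
equals the pressure, in agreement with Ref.~\cite{EHZ}.

A single exchange describes Pauli blocking of a two-body collision. From
Eq.~(\ref{F1}), $f^{(1)}=-2\rho_\nu\rho[D^2K]+2u^2\rho_D\rho_K$. Averaging over
orientations replaces $u^2$ by $4Q^4/15$. The two terms proportional to
$\delta(\epsilon)$ then cancel, and we are left with
\begin{equation}
\label{w1}
f^{(1)}=-\frac{64}{15\pi a}\,\theta(x)\,x\,\re K\,,\qquad
w_1=\frac{20-9\ln3}{32\pi}\,\frac\lambda a=0.1006\,\frac\lambda a\,.
\end{equation}
The integral is done in Appendix~\ref{B}. It agrees with the numerical result
for the in-medium cross section in Ref.~\cite{BS}, which in the notation used
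there is $32\sqrt2\,{\cal I}_1/\pi^2=-0.1006$.

\subsection{Three-body collisions}

With two exchanges all three atoms interact. The zero-frequency limit of
Eq.~(\ref{F2}), taken in Appendix~\ref{A}, is
\begin{align}
f^{(2)}={}&-2\rho_\nu\,\rho[D^2\bar DK^2]
+\frac{8}{15}Q^4\rho_D\,\rho[\bar DK^2]\nonumber\\
&+\frac{8}{15}\,g\left\{-\frac{\rho_D\rho_{\bar D}}{\epsilon^2}
+\delta(\epsilon)\left(\rho_{\bar D}\,\re D'+\rho_D\,\re\bar D'\right)\right\}.
\label{f2}
\end{align}
Here $1/\epsilon$ is a principal value and $1/\epsilon^2$ a Hadamard finite
part. This prescription follows from the limit $\omega\to0$, and it removes the
sequences of two independent collisions that the Boltzmann equation already
contains. The orientation average of $u\bar u$ is $4g/15$, where
$g=\frac32(\vec Q\cdot\vec{\bar Q})^2-\frac12Q^2\bar Q^2$. With
$v=x+y-\frac34E$ we have $\vec Q\cdot\vec{\bar Q}=v-\frac54\epsilon$, and
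\begin{equation}
\label{g}
g=\frac{3v^2-xy}{2}+\left(\frac{x+y}{2}-\frac{15v}{4}\right)\epsilon
+\frac{59}{32}\epsilon^2 .
\end{equation}

If $D$ is taken at unitarity, the first line of Eq.~(\ref{f2}) is proportional
to $x^2-Q^4=\epsilon(x+Q^2)$. One power of $K$ cancels, and the line equals
\begin{equation}
\label{line}
\frac{32}{15}\frac{\theta(x)}{\sqrt x}\,(x+Q^2)\,\rho[\bar DK]\,.
\end{equation}
At unitarity all terms with $\delta(\epsilon)$ vanish, because $\epsilon=0$
implies $x,y\geq0$, where $D$ and $\bar D$ are imaginary. This leaves
\begin{equation}
\label{f20}
f^{(2)}\big|_{1/a=0}=-\frac{128}{15}\frac{\theta(x)\theta(y)}{\sqrt{xy}}
\left[\frac{2x}{\epsilon}-1+\frac{g}{\epsilon^2}\right].
\end{equation}

The term of first order in $1/a$ has four sources. The first is $\bar D$ in
Eq.~(\ref{line}), which changes $\rho[\bar DK]$ by
$(4\pi/a)[\delta(y)-\delta(\epsilon)]/\bar Q^2$. The second is $\rho_D$ in the
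first line of Eq.~(\ref{f2}), which gives
$-(32\pi/15a)\,\delta(x)\rho_{\bar D}$. The third is the second line, where the
braces change by $(4\pi/a)\rho_{\bar D}[\delta(x)+\delta(\epsilon)]/Q^4$ plus
the same with $\vec p\leftrightarrow\vec k$. The fourth is $\rho[D^2]$.
Relabeling $\vec p\leftrightarrow\vec k$ where convenient, the sum is
\begin{align}
\delta f^{(2)}={}&\frac{128\pi}{15a}\left\{\delta(x)\frac{\theta(y)}{\sqrt y}
\left[2-\frac{2y}{\epsilon}-\frac{2g}{\epsilon^2}\right]
-\frac{\delta(\epsilon)}{\sqrt x}
\left[\frac xy+\frac{3v^2}{y^2}\right]\right\}\nonumber\\
&-\frac{64}{15\pi a}\,\theta(x)\,x\,\re(\bar DK^2)\,.
\label{f21}
\end{align}

The integrals are carried out in Appendix~\ref{B}. The result is
\begin{equation}
\label{w2}
w_2=\sqrt6+(w_a+w_b+w_c)\,\frac\lambda a\,,
\end{equation}
where the three terms of Eq.~(\ref{f21}) give, in order,
\begin{align}
w_a&=\frac{3\sqrt3}{2}=2.5981\,,\qquad
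w_b=-\frac{52-33\ln3}{4\pi}=-1.2530\,,\nonumber\\
w_c&=-\frac{20-9\ln3}{24\pi}+\frac{3\sqrt3\,(15L_3-8)}{8\pi^2}=0.1107\,.
\label{wabc}
\end{align}
The constant is $L_3=1-2^{-2}+4^{-2}-5^{-2}+7^{-2}-\dots=0.781302$.

The largest term has a simple origin. As $1/a$ increases, the pair spectrum
gains weight at threshold, see Eq.~(\ref{D}). The term $w_a$ describes
collisions of a third atom with these weakly bound pairs. They speed up the
relaxation of shear stress, and they have no counterpart in a Boltzmann
equation for atoms.

\subsection{Expansion in $z(\lambda/a)$ \label{sec:res}}

Inserting Eqs.~(\ref{X}), (\ref{w1}) and (\ref{w2}) into Eq.~(\ref{one}) gives
our main result. Up to terms of order $1/N^2$,
\begin{align}
d&=-\frac{1}{2\sqrt2}-\frac{\sqrt6-\sqrt2}{N}\,,\label{d}\\
c_1&=-\frac{20-9\ln3}{32\pi}-\frac1N\left[\frac{3\sqrt3}{2}-\frac{149}{10\pi}
+\frac{69\ln3}{8\pi}+\frac{3\sqrt3\,(15L_3-8)}{8\pi^2}\right]\nonumber\\
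&=-0.1006-\frac{1.1162}{N}\,.\label{c1}
\end{align}
The minimum of Eq.~(\ref{exp}) is at $\lambda/a=-2\pi c_1z$. Using
$z\simeq(k_F\lambda)^3/(6\pi^2)$, this is
\begin{equation}
\label{min}
\frac{1}{k_Fa}\bigg|_{\rm min}=-\frac43\,c_1\,\frac{T_F}{T}\,.
\end{equation}

The self-energy is of order $1/N$, so in the same counting the result of
Ref.~\cite{BS} is $c_1=-0.1006+0.067/N$. The leading terms agree. At order
$1/N$ the quasi-particle corrections move the minimum back toward unitarity,
whereas the complete term moves it much further toward the BEC side.

\subsection{The two-component gas \label{sec:N1}}

One should not simply set $N=1$ in Eqs.~(\ref{d}) and (\ref{c1}). To see why,
write $M^{-1}=D^{1/2}(N+A)^{-1}D^{1/2}$ with $A=-D^{1/2}KD^{1/2}$. At unitarity
and for $E<0$, Proposition~3.1 of Ref.~\cite{Correggi}, for two identical
fermions and a third particle of equal mass, states that
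\begin{equation}
\label{bound}
-0.137=\frac43-\frac{8}{\sqrt3\pi}\leq A\leq\frac{2\pi}{3\sqrt3}=1.209\,.
\end{equation}
Convergence of the series in $1/N$ is thus guaranteed only for $N>1.209$. This
can be repaired by rearranging the series, an idea familiar from the Born
series for repulsive potentials~\cite{Weinberg}. Let $\gamma=0.536$ be the
midpoint of the interval, whose half-width is $0.673$. Then
\begin{equation}
\label{euler}
\frac{1}{N+A}=\sum_{n=0}^\infty\frac{(\gamma-A)^n}{(N+\gamma)^{n+1}}
\end{equation}
converges at $N=1$, with ratio at most $0.44$.

The convergence extends to all $E$ off the positive real axis. There
$A(E)-A(-1)$ is analytic and Hilbert-Schmidt. Fix a number $\zeta$ outside the
interval~(\ref{bound}). By the analytic Fredholm theorem, the energies at which
$\zeta-A(E)$ has no inverse form a discrete set. By scale invariance this set
is a union of rays, so it is empty. The spectrum of $A(E)$ therefore stays in
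the interval. We have not proved that the sum commutes with the on-shell limit
in Eq.~(\ref{W}).

Re-expanding the three-body trace through second order in $1/(N+\gamma)$
amounts to
\begin{equation}
\label{weights}
\frac1N\to\frac{1}{N+\gamma}+\frac{\gamma}{(N+\gamma)^2}=0.878\,,\qquad
\frac{1}{N^2}\to\frac{1}{(N+\gamma)^2}=0.424
\end{equation}
at $N=1$. This truncation can be tested on the third virial coefficient, see
Appendix~\ref{Cc}. It gives $\Delta b_3=-0.379$ and
$\partial b_3/\partial(\lambda/a)=-0.153$. The known values are $-0.355$ and
$-0.140$~\cite{b3}, so both errors are below ten percent.

The two-body term~(\ref{X}) is exact in $N$. Combining it with
$W/L\approx0.878\,w_1+0.424\,w_2$ gives the estimates
\begin{equation}
\label{est}
c_1\approx0.340-0.705\approx-0.37\,,\qquad d\approx1.06-1.04\qquad(N=1)\,.
\end{equation}
The minimum is then at $1/(k_Fa)\approx0.5\,T_F/T$, compared with
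$0.044\,T_F/T$ from Ref.~\cite{BS}. To change the sign of $c_1$, the omitted
terms would have to cancel more than half of the three-body contribution. In
$d$ the two- and three-body terms nearly cancel, and we cannot determine the
sign. The measured density shift $0.45(4)\,\hbar n$~\cite{Li} would correspond
to $d\approx0.22$, but it was obtained at $T/T_F\leq0.45$, where $z$ is not
small.

\section{Conclusions and outlook \label{sec:4}}

We have expressed the first density correction to the shear viscosity through
two- and three-body traces and evaluated it near unitarity through order $1/N$.
At this order three-body collisions dominate the shift of the viscosity
minimum. They act in the direction seen in experiment~\cite{Elliott}.
Measurements in a homogeneous gas at $T\gtrsim T_F$ could test
Eq.~(\ref{min}) without a trap average.

Two steps are needed to turn Eq.~(\ref{est}) into a precise prediction. One is
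to insert the full solution of the three-body problem into Eq.~(\ref{W}). The
other is to use the exact solution of $L\chi=\phi$. Our trial function gives
$\eta_0$ to $1.6\%$~\cite{FN21}, but the ${\cal O}(z)$ term is not variational
and its error may be larger. Both steps can be taken within
Eq.~(\ref{master}). The matrix element $W$ computed here also has a meaning
independent of the trial function: the $z^3$ term of the viscosity spectral
function behaves as $W/\omega^2$ at low frequency.

\appendix

\section{Exchange terms and the zero-frequency limit \label{A}}

Since $M_1^{-1}\Delta M\,M_2^{-1}=M_2^{-1}\Delta M\,M_1^{-1}=-\Delta(M^{-1})$,
the function $F$ is unchanged if a constant is added to $B$. In a term with one
or two exchanges, closing the trace forces every exchange through the same free
state $(\vec p,\vec k,-\vec p-\vec k)$. Such a term involves only the block of
$M$ with indices $\vec p$ and $\vec k$, and the invariance holds for this block
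separately. We may therefore measure $\Pi$ from its value in that state.

The exchange parts of $M_B$ and $M_{BB}$ then vanish. A state with spectator
$\vec p$ and relative pair momentum $\vec q$ has $B=2q_iq_j-u$, so the diagonal
parts are
\begin{equation}
\Delta M_B=-Nu\,\Delta b\,,\qquad \Delta M_{BB}=N(u^2\Delta b+\Delta\nu)\,.
\end{equation}
We insert $M^{-1}=D/N+DKD/N^2+DKDKD/N^3+\dots$ and use
$D_1D_2\Delta b=-\Delta D$. Without an exchange the $u^2$ terms cancel, which
gives Eq.~(\ref{F0}). With one exchange,
\begin{equation}
F^{(1)}=\Delta(D^2K)\,(u^2\Delta b+\Delta\nu)
-u^2\Delta b\,\Delta D\,(D_1K_1+D_2K_2)\,.
\end{equation}
The $u^2$ terms combine to $u^2\Delta b\,D_1D_2\Delta K$, which gives
Eq.~(\ref{F1}). Two exchanges in the same factor $M^{-1}$ give the same
expression with $K\to\bar DK^2$. One exchange in each factor gives
$u\bar u\,K_1K_2\,D_1D_2\Delta b\,\bar D_1\bar D_2\Delta\bar b$. Their sum is
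Eq.~(\ref{F2}).

As $\omega\to0$ we have $\rho_1\rho_2[\Delta f\Delta h]\to-2\rho_f\rho_h$. In
the last term of Eq.~(\ref{F2}) we write $K_1K_2=-\Delta K/\omega$ and use
\begin{equation}
-\frac1\omega\,\rho_1\rho_2[\Delta f\Delta h\Delta l]\to
\sum_{\rm cyclic}\left(\rho_{fh}'\,\rho_l-\rho_{fh}\,\rho_l'\right)
=2\sum_{\rm cyclic}\rho_f\,\rho_h\,\re l'\,,
\end{equation}
where the last step follows from $\rho_{fh}=\rho_f\re h+\rho_h\re f$. This
gives Eq.~(\ref{f2}).

The limit could fail to commute with the momentum integrals where the pole
$\epsilon=0$ touches a threshold, that is, at $Q=0$ or $\bar Q=0$. The region
$x\sim Q^2\sim\omega$ has measure $\omega^{5/2}$. In it $u\sim\omega$ and
$K\sim\omega^{-1}$, while $D\sim\omega^{-1/2}$ at unitarity and its correction
is of order $1/(a\omega)$. The last term of Eq.~(\ref{F2}) thus receives
contributions of order $\omega$ and $\omega^{1/2}/a$, and the first two terms
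are smaller by another factor $\omega$. Near $\bar Q=0$ the last term behaves
in the same way. In the first two terms the singular factors $\bar D$ and $K$
carry the same energy and multiply a smooth function of the other energy, so
the limit is regular.

The factor $1/\omega$ also produces a term at $\omega=0$. If $E_1$ and $E_2$
lie on opposite sides of the real axis, $K_1K_2$ contains
$2\pi^2\delta(\epsilon)\delta(\omega)$. This adds to $\ddot C$ the constant
\begin{equation}
z^3\,\frac{6\sqrt3}{N\lambda^3}\int dE\,e^{-E}\int_{p,k}\delta(\epsilon)\,
(2\pi u\rho_D)(2\pi\bar u\rho_{\bar D})=z^3\langle L\phi|L\phi\rangle\,.
\end{equation}
The equality holds because $L\phi=-(2\pi/N)\int_ke^{-k^2/2}\,u\,\rho_D(Q^2)$,
where $\vec k$ is the momentum of the collision partner. We thus recover the
term $L^2t^2/2$ of Eq.~(\ref{secular}), which checks Eq.~(\ref{slow}).

\section{Phase space integrals \label{B}}

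The integrands vanish for $E<0$. Their momentum integrals scale as $E^2$ at
unitarity and as $E^{3/2}$ at order $1/a$. We can therefore set $E=1$ and write
Eq.~(\ref{wn}) as
\begin{equation}
\label{conv}
w_n=\frac{45\sqrt3\,\pi^2}{8\sqrt2}\int f^{(n)}\big|_{1/a=0}
+\frac{135\sqrt3\,\pi^2}{128}\,\lambda\int\delta f^{(n)} .
\end{equation}
Let $p=2s/\sqrt3$ with $s=\sin\alpha$. Then $x=\cos^2\alpha$ and
$\int_p=\frac{4}{3\sqrt3\pi^2}\int s^2ds$. We need the principal values
$J_n={\rm P}\!\int_0^1ds\,(1-s^2)^n/(1-4s^2)$, which are
\begin{equation}
J_0=\frac{\ln3}{4}\,,\qquad J_1=\frac14+\frac{3\ln3}{16}\,,\qquad
J_2=\frac{17}{48}+\frac{9\ln3}{64}\,.
\end{equation}
For one exchange $K=1/(1-4s^2)$. Hence $w_1=(6/\pi)(J_2-J_1)\,\lambda/a$, which
is Eq.~(\ref{w1}).

\emph{Unitarity and threshold terms.} Let $\langle h\rangle$ be the average
over $\vec k$ with weight $\theta(y)/\sqrt y$. The total weight is
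$1/(3\sqrt3\pi)$. After the angular integration, a function
$h={\rm polynomial}/\epsilon^2$ is singular only where $1-p^2-k^2\pm pk=0$. For
$0\leq x\leq1$ these points are $k=\pm k_0\sin(\alpha\pm\pi/3)$ with
$k_0=2/\sqrt3$. They all lie on the cut $[-k_0,k_0]$ of $y^{-1/2}$. The
principal value integral is therefore a contour integral around this cut, given
by the residue at infinity. If the angular average of $h$ is
$h_0+h_1/k^2+\dots$ at large $k$, then
\begin{equation}
\langle h\rangle=h_0+\frac{2h_1}{k_0^2}=h_0+\frac32h_1\,.
\end{equation}
The angular averages that we need are
\begin{equation}
\frac1\epsilon\to-\frac{1}{k^2}-\frac{1+8x}{9k^4}\,,\qquad
\frac{1}{\epsilon^2}\to\frac{1}{k^4}+\frac{2+4x}{3k^6}\,.
\end{equation}
They give $(h_0,h_1)=(\frac34,\frac{2x}{3}-\frac{11}{12})$ for $y/\epsilon$.
With Eq.~(\ref{g}) they give $(\frac14,\frac16+\frac x3)$ for $g/\epsilon^2$.
Thus
\begin{equation}
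\Big\langle\frac1\epsilon\Big\rangle=-\frac32\,,\qquad
\Big\langle\frac y\epsilon\Big\rangle=x-\frac58\,,\qquad
\Big\langle\frac{g}{\epsilon^2}\Big\rangle=\frac{1+x}{2}\,.
\end{equation}
The bracket in Eq.~(\ref{f20}) averages to $-(1+5x)/2$. The mean of $x$ with
weight $\theta(x)/\sqrt x$ is $1/4$, which turns this into $-9/8$. Hence
$\int_{p,k}f^{(2)}=16/(45\pi^2)$, and $w_2=\sqrt6$ at unitarity. The first
bracket in Eq.~(\ref{f21}) averages to $9/4$ at $x=0$. With
$\int_p\delta(x)=2/(3\sqrt3\pi^2)$ this gives $w_a=3\sqrt3/2$.

\emph{On-shell term.} The measure is
$\int_{p,k}\delta(\epsilon)=(18\pi^4)^{-1}\int_0^1dx\int_{y_-}^{y_+}dy$, with
$y_\pm=\cos^2(\alpha\mp\pi/3)$. The limits obey
$y_+-y_-=\sqrt3\sin\alpha\cos\alpha$ and $y_+y_-=(x-\frac34)^2$. The function
$\ell=\ln(y_+/y_-)$ vanishes at $\alpha=0$ and $\pi/2$, and
$d\ell/d\alpha=4\sqrt3/(1-4s^2)$. Integration by parts gives
\begin{equation}
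\label{ell}
\int_0^1dx\,x^{n-1/2}\,\ell=\frac{8\sqrt3}{2n+1}\,J_n\,.
\end{equation}
After the $y$ integration we find
\begin{equation}
w_b=-\frac{\sqrt3}{2\pi}\int_0^1\frac{dx}{\sqrt x}
\left[6(y_+-y_-)+\Big(7x-\frac92\Big)\ell\right]
=-\frac{6+28J_1-54J_0}{\pi}\,,
\end{equation}
which is the value in Eq.~(\ref{wabc}).

As a check, Eq.~(\ref{ell}) also gives the self-energy integrals of
Ref.~\cite{BS}. Let $-z(\lambda/a)\,U$ be the energy shift of the colliding
pair used there, and let $\langle\cdot\rangle_L$ be the average with the
integrand of $L$. Then $\langle U\rangle_L=6J_2/\pi$ and
$\langle U/x\rangle_L=4J_1/\pi$. The terms ${\cal I}_2$, ${\cal I}_3$ and
${\cal I}_4$ contribute $-\langle U\rangle_L$, zero and
$2\langle U/x\rangle_L-\langle U\rangle_L$ to $c_1$. These are $-0.9715$, $0$
and $0.1897$, compared with the published numerical values $-0.9712$, $0.0002$
and $0.1895$. The exact total for that model is
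$-(20-9\ln3)/(96\pi)=-0.0335$.

\emph{Remaining term.} We need $\Sigma=\int_k\bar DK^2$ at unitarity. Take
$E=-1$, and set $p=k_0\sinh\xi$, $k=k_0\sinh\tilde\xi$ and
$\xi_\pm=\xi\pm i\pi/3$. The angular integration gives
\begin{equation}
\label{Sig}
\Sigma=\frac{1}{\pi p}\int_{-\infty}^\infty
\frac{d\tilde\xi\,\sinh\tilde\xi}
{(\sinh\tilde\xi-\sinh\xi_+)(\sinh\tilde\xi-\sinh\xi_-)}
=\frac{1}{\cosh2\xi-\frac12}
\left[\frac23-\frac{\sqrt3\,\xi}{\pi\sinh\xi\cosh\xi}\right].
\end{equation}
Here we used partial fractions and
$\int d\tilde\xi/(\sinh\tilde\xi-\sinh\xi_+)=(i\pi-2\xi_+)/\cosh\xi_+$. The
continuation to $E=1$ sets $\xi=i\alpha$ and reverses the overall sign. The
result is real and regular for $0\leq\alpha<\pi/2$. Therefore
\begin{equation}
w_c=-\frac6\pi\int_0^1ds\,s^2(1-s^2)\,\Sigma
=\frac8\pi(J_1-J_2)-\frac{12\sqrt3}{\pi^2}\,I\,,
\end{equation}
where
\begin{equation}
I={\rm P}\!\int_0^{\pi/2}\!d\alpha\,
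\frac{\alpha\sin\alpha\cos^2\alpha}{4\cos^2\alpha-3}
=\frac14+\frac{\sqrt3}{16}\int_0^{\pi/2}\!d\alpha\,
\ln\left|\frac{2\cos\alpha-\sqrt3}{2\cos\alpha+\sqrt3}\right| .
\end{equation}
The logarithm equals $-4\sum_{n\,{\rm odd}}\cos(n\pi/6)\cos(n\alpha)/n$, and
its integral is $-5\sqrt3L_3/2$. Hence $I=\frac14-\frac{15}{32}L_3$, which
completes Eq.~(\ref{wabc}).

\section{Third virial coefficient \label{Cc}}

The interaction part of the third virial coefficient is
\begin{equation}
\Delta b_3=3^{3/2}\int dE\,e^{-E}\rho[S']\,,\qquad
S={\rm tr}\ln\left(1-\frac{DK}{N}\right)
=-\int_pD\left(\frac KN+\frac{\Sigma}{2N^2}+\dots\right),
\end{equation}
with $K$ taken at $\vec k=\vec p$. At unitarity the energy dependence of $S$ is
a multiple of $\ln(-E)$. Its coefficient is fixed by the large-$p$ tails
$D\to8\pi/(\sqrt3p)$, $K\to-1/(3p^2)$ and $\Sigma\to4/(9p^2)$.

The derivative $\partial S/\partial a^{-1}$ equals
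$-(4\pi)^{-1}\int_pD^2(K/N+\Sigma/N^2)$ and scales as $(-E)^{-1/2}$. At $E=-1$,
\begin{equation}
\int_pD^2K=-\frac{16\pi}{9\sqrt3}\,,\qquad
\int_pD^2\Sigma=\frac{64}{3\sqrt3}\left(\frac{1}{\sqrt3}-\frac\pi9\right).
\end{equation}
The second integral follows from Eq.~(\ref{Sig}) and
$\int_0^\infty d\xi\,\xi\sinh\xi/(\cosh^2\xi-\sin^2\vartheta)
=\pi\vartheta/(2\sin\vartheta)$. Through order $1/N^2$ we obtain
\begin{equation}
\Delta b_3=-\frac{2}{\pi N}+\frac{4}{3\pi N^2}\,,\qquad
\frac{\partial b_3}{\partial(\lambda/a)}=-\frac{2\sqrt2}{3\pi N}
+\frac{8\sqrt2}{\pi^2N^2}\left(\frac{1}{\sqrt3}-\frac\pi9\right).
\end{equation}
The replacement~(\ref{weights}) gives the values quoted in Sect.~\ref{sec:N1}.

\begin{thebibliography}{99}

\bibitem{Bruun} P.~Massignan, G.~M.~Bruun and H.~Smith, Phys.\ Rev.\ A
{\bf 71}, 033607 (2005); G.~M.~Bruun and H.~Smith, Phys.\ Rev.\ A {\bf 72},
043605 (2005); {\bf 75}, 043612 (2007).

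\bibitem{FN21} K.~Fujii and Y.~Nishida, Phys.\ Rev.\ A {\bf 103}, 053320
(2021), arXiv:2103.10123.

\bibitem{Elliott} E.~Elliott, J.~A.~Joseph and J.~E.~Thomas, Phys.\ Rev.\
Lett.\ {\bf 113}, 020406 (2014).

\bibitem{Li} X.~Li, J.~Huang and J.~E.~Thomas, arXiv:2402.14104; see also
M.~Bluhm, J.~Hou and T.~Sch\"afer, Phys.\ Rev.\ Lett.\ {\bf 119}, 065302
(2017).

\bibitem{BS} M.~Bluhm and T.~Sch\"afer, Phys.\ Rev.\ A {\bf 90}, 063615 (2014),
arXiv:1410.2827.

\bibitem{FN20} K.~Fujii and Y.~Nishida, Phys.\ Rev.\ A {\bf 102}, 023310
(2020).

\bibitem{virial} Y.~Nishida, Ann.\ Phys.\ {\bf 410}, 167949 (2019); T.~Enss,
Phys.\ Rev.\ Lett.\ {\bf 123}, 205301 (2019); J.~Hofmann, Phys.\ Rev.\ A
{\bf 101}, 013620 (2020).

\bibitem{largeN} T.~Enss, Phys.\ Rev.\ A {\bf 86}, 013616 (2012); B.~Frank,
W.~Zwerger and T.~Enss, Phys.\ Rev.\ Research {\bf 2}, 023301 (2020).

\bibitem{EHZ} T.~Enss, R.~Haussmann and W.~Zwerger, Ann.\ Phys.\ {\bf 326},
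770 (2011).

\bibitem{KIO} D.~Kagamihara, D.~Inotani and Y.~Ohashi, J.\ Phys.\ Soc.\ Jpn.\
{\bf 88}, 114001 (2019).

\bibitem{Liao} Y.~Liao, A.~Grankin, A.~Panigrahi, V.~Galitski and L.~Levitov,
arXiv:2604.10759.

\bibitem{Sp} P.~Nikoli\'c and S.~Sachdev, Phys.\ Rev.\ A {\bf 75}, 033608
(2007); M.~Y.~Veillette, D.~E.~Sheehy and L.~Radzihovsky, Phys.\ Rev.\ A
{\bf 75}, 043614 (2007).

\bibitem{classical} R.~Zwanzig, Phys.\ Rev.\ {\bf 129}, 486 (1963);
K.~Kawasaki and I.~Oppenheim, Phys.\ Rev.\ {\bf 136}, A1519 (1964);
M.~H.~Ernst, J.~R.~Dorfman and E.~G.~D.~Cohen, Physica {\bf 31}, 493 (1965).

\bibitem{STM} G.~V.~Skorniakov and K.~A.~Ter-Martirosian, Sov.\ Phys.\ JETP
{\bf 4}, 648 (1957).

\bibitem{Correggi} M.~Correggi, G.~Dell'Antonio, D.~Finco, A.~Michelangeli and
A.~Teta, Rev.\ Math.\ Phys.\ {\bf 24}, 1250017 (2012), arXiv:1201.5740.

\bibitem{Weinberg} S.~Weinberg, J.\ Math.\ Phys.\ {\bf 5}, 743 (1964).

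\bibitem{b3} X.-J.~Liu, H.~Hu and P.~D.~Drummond, Phys.\ Rev.\ Lett.\
{\bf 102}, 160401 (2009); X.~Leyronas, Phys.\ Rev.\ A {\bf 84}, 053633 (2011);
X.-J.~Liu, Phys.\ Rep.\ {\bf 524}, 37 (2013).

\end{thebibliography}

\end{document}
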